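\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{facts}[theorem]{Facts}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lam}{\mathcal{L}}
\newcommand{\RC}{\mathcal{RC}(\mathcal{A})}
\newcommand{\PRC}{\mathbb{P}\mathcal{RC}(\mathcal{A})}
\newcommand{\MRC}{\mathcal{MRC}(\mathcal{A})}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Fix}{\operatorname{Fix}}
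\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Every orbit of relative currents converges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the dynamics of an arbitrary outer automorphism of a free group on the space of currents relative to an invariant free factor system or malnormal subgroup system. After passing to a power that depends only on the rank, every orbit of projective relative currents converges. This includes the case of ordinary currents. We deduce a uniform north-south theorem with no irreducibility hypothesis, and we characterize the outer automorphisms that act with exactly two poles.
\end{abstract}
\maketitle

\section{Introduction}
A pseudo-Anosov mapping class acts on Thurston's boundary of Teichm\"uller space with north-south dynamics. An arbitrary mapping class need not, but it has a power under which every orbit converges. For a free group $\F$ of finite rank at least two, Levitt and Lustig \cite{LL08} proved the analog of the second statement for the action of an automorphism on $\partial\F$. For the action of $\Out(\F)$ on currents, the results in the literature are analogs of the first statement, and each restricts the outer automorphism or adapts the space to it.

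In \cite{Mar95}, Martin proved north-south dynamics on projective currents for atoroidal fully irreducible outer automorphisms. Uyanik \cite{Uya15} treated the fully irreducible ones that are not atoroidal. Lustig and Uyanik \cite{LU19,Uya19} showed that an atoroidal outer automorphism has north-south dynamics between two simplices. Convergence of individual orbits is proved in \cite{LU19} for rational currents. Clay and Uyanik \cite{CU20} studied outer automorphisms that are atoroidal on a free factor of corank one.

In \cite{Gup17}, Gupta introduced the space $\RC$ of currents relative to a free factor system $\A$. She proved that an outer automorphism which is fully irreducible relative to $\A$ has uniform north-south dynamics on a subspace $\MRC$ of the projectivization $\PRC$. Guerch \cite{Gue21} extended the definition to malnormal subgroup systems. In \cite{Gue22} he proved north-south dynamics for an exponentially growing $\Phi$ when $\A$ is the system of maximal polynomially growing subgroups of $\Phi$, together with a corank one variant.

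In this paper $\A$ is any malnormal subgroup system, for example a free factor system or the empty system. We allow any element $\Phi$ of its stabilizer $\Out(\F,\A)$, and we work on all of $\RC$. Call $\Phi$ \emph{doubly rotationless} if $\Phi$ and $\Phi^{-1}$ are rotationless. By \cite{FH11,FH18}, there is an integer $p\ge 1$, depending only on the rank, such that $\Phi^p$ is always doubly rotationless. The norm $\|\cdot\|$ below is defined in Section~\ref{s:sites}.

\begin{thmA}
Let $\Phi\in\Out(\F,\A)$ be doubly rotationless. For every non-zero $\mu\in\RC$ there are a real number $\lambda>0$ and an integer $d\ge0$ such that
\[
\frac{\Phi^n\mu}{n^d\lambda^n}\longrightarrow\mu_\infty\qquad(n\to+\infty),
\]
where $\mu_\infty$ is a non-zero relative current with $\Phi\mu_\infty=\lambda\mu_\infty$. Moreover:
\begin{enumerate}[(a)]
\item Only finitely many pairs $(\lambda,d)$ occur. There is a constant $C$, independent of $\mu$, such that $\|\Phi^n\mu\|\le C(n+1)^d\lambda^n\|\mu\|$ for all $n\ge0$.
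\item We have $\lambda<1$ if and only if $\mu$ is concentrated on generic leaves of attracting laminations of $\Phi^{-1}$.
\item If $\lambda\ge1$, then $(\lambda,d)$ is also the pair of a non-peripheral conjugacy class.
\end{enumerate}
\end{thmA}

Taking $\A=\emptyset$, for every $\Phi\in\Out(\F)$ and every projective current $[\mu]$ the sequence $\Phi^{pn}[\mu]$ converges. As far as we know, this is new even for reducible atoroidal $\Phi$. Elements of finite order show that a power is needed.

We now turn to uniform statements. Let $X_-$ and $X_+$ be disjoint closed invariant sets. We say $\Phi$ has \emph{uniform north-south dynamics from $X_-$ to $X_+$} if, for each choice of sign, $\Phi^{\pm n}$ takes any compact set disjoint from $X_\mp$ into any given neighborhood of $X_\pm$ once $n$ is large. Define subsets of $\PRC$ by
\[
\Delta_\pm=\{[\mu]:\Phi^{\mp n}\mu\to0\},\qquad
\Omega_\pm=\{[\mu]:\|\Phi^{\mp n}\mu\|\text{ grows at most polynomially}\},
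\]
where $n\to+\infty$. An attracting lamination is \emph{dominant} if it is non-peripheral and its stretch factor exceeds that of every non-peripheral attracting lamination properly contained in it. Following Dahmani and Li \cite{DL22}, two distinct peripheral subgroups are \emph{twinned} if one automorphism representing a positive power of $\Phi$ preserves both.

\begin{thmB}
Let $\Phi\in\Out(\F,\A)$ be arbitrary.
\begin{enumerate}[(a)]
\item The set $\Delta_\pm$ is a simplex, possibly empty, with one vertex for each dominant attracting lamination of $\Phi^{\pm1}$. On $\PRC$, $\Phi$ has uniform north-south dynamics from $\Omega_-$ to $\Delta_+$, and also from $\Delta_-$ to $\Omega_+$.
\item We have $\Omega_-=\Delta_-$ if and only if $\Phi$ has no periodic non-peripheral conjugacy class and no twinned subgroups. In this case both simplices are non-empty, and $\Phi$ has uniform north-south dynamics from $\Delta_-$ to $\Delta_+$.
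\item $\Phi$ has uniform north-south dynamics on $\PRC$ from one point to another if and only if the condition in (b) holds and each of $\Phi$ and $\Phi^{-1}$ has exactly one dominant lamination.
\end{enumerate}
\end{thmB}

The north-south theorems of \cite{LU19,Uya19} and \cite[Theorem 1.2]{Gue22} are cases of (b); see Remark~\ref{r:compare}. Under the hypotheses of Gupta's theorem we obtain the dynamics on the whole space. For a free factor system, $\zeta(\A)$ denotes the number of its components plus the rank of a cofactor.

\begin{thmC}
Let $\A$ be a non-trivial free factor system with $\zeta(\A)\ge3$, and let $\Phi$ be fully irreducible relative to $\A$. Then $\Delta_\pm$ is a single point $[\eta^\pm]$. If $\Phi$ has no periodic non-peripheral conjugacy class, then it has uniform north-south dynamics on all of $\PRC$ from $[\eta^-]$ to $[\eta^+]$. Otherwise all such classes are powers of a single class $\rho$, and $\Omega_\pm$ is the segment joining $[\eta^\pm]$ to $[\eta_\rho]$.
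\end{thmC}

Density of rational currents does not suffice for Theorem A, since the limit need not depend continuously on $[\mu]$. Instead we remove from $\mu$ the part carried by generic leaves of repelling laminations. We then show that, on cylinders of bounded length, the rest agrees \emph{at all positive times} with a superposition of conjugacy classes and of lines joining peripheral subgroups. A growth bound that is uniform over these pieces lets us apply dominated convergence. The main external inputs are the theory of completely split train tracks \cite{FH11}, the weak attraction theory of Handel and Mosher \cite{HM20}, and the theorem of Levitt and Lustig.

\subsection*{Plan of the paper}
Section 2 states the results that we quote. Section 3 sets up relative currents and treats recurrence and twinned subgroups. Section 4 proves convergence for conjugacy classes and arcs. Section 5 concerns currents on laminations. Section 6 contains the decomposition of a general current and the proof of Theorem A. Theorems B and C are proved in Section 7.

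\section{Preliminaries}

\subsection{Marked graphs and lines}
Let $G$ be a marked graph with universal cover $\wt G$. Paths are reduced edge paths, and $|\gamma|$ is the number of edges of $\gamma$. A \emph{line} is a bi-infinite path in $\wt G$, or its projection to $G$. The space of unoriented lines in $\wt G$ is $\partial^2\F$. We identify a non-trivial conjugacy class with its circuit in $G$. A line is \emph{birecurrent} if every finite subpath of its projection occurs infinitely often in both ends. We write $\la\gamma,\sigma\ra$ for the number of occurrences of $\gamma$ or $\bar\gamma$ in a path or circuit $\sigma$.

A \emph{lift} of $\Phi$ is an automorphism $\alpha$ representing it. If $f:G\to G$ represents $\Phi$, then $\alpha$ corresponds to a lift $\wt f$ of $f$. The symbol $f_\#$ denotes the tightened image, so $\wt f_\#(\ell)=\alpha\ell$ for a line $\ell$.

\subsection{Rotationless outer automorphisms}
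\begin{theorem}[{\cite[Theorems I and 1.1]{LL08}}]\label{t:LL}
For every automorphism $\alpha$ of $\F$ there is $q\ge1$ such that $\alpha^{qn}(\xi)$ converges for all $\xi\in\partial\F$. Every fixed point of $\alpha$ in $\partial\F\setminus\partial\Fix(\alpha)$ is attracting or repelling. In particular there are only countably many such points.
\end{theorem}

The subgroup $\Fix(\alpha)$ is finitely generated \cite{BH92}. A lift is \emph{principal} if it has at least three non-repelling fixed points in $\partial\F$, or has exactly two and these do not bound an axis or a generic leaf of an attracting lamination. The class $\Phi$ is \emph{rotationless} if the following two conditions hold \cite[Section 3]{FH11}:
\begin{itemize}
\item every non-repelling periodic point of a principal lift is fixed;
\item for each $k\ge1$, $\alpha\mapsto\alpha^k$ is a bijection from the principal lifts of $\Phi$ to those of $\Phi^k$.
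\end{itemize}
A rotationless $\Phi$ fixes each of its periodic conjugacy classes and each of its attracting laminations \cite[Lemma 3.30]{FH11}.

\subsection{Completely split train track maps}
A rotationless $\Phi$ is represented by a completely split train track map (CT) $f:G\to G$, with filtration elements $G_r$ and strata $H_r$. Any given invariant free factor system can be realized by a filtration element \cite[Theorem 4.28]{FH11}. The \emph{height} of a path is the least $r$ such that the path lies in $G_r$.

A \emph{splitting} is a decomposition into subpaths whose images under $f^n_\#$ never cancel against each other. It is \emph{complete} if each term is a \emph{unit}. A unit is an edge of an irreducible stratum, one of finitely many taken connecting paths in zero strata, an indivisible Nielsen path (INP), or an exceptional path. For the following see \cite[Section 4]{FH11} and \cite[Part I, Section 1]{HM20}.

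\begin{facts}\label{f:CT}\leavevmode
\begin{enumerate}
\item A stratum $H_r$ is of one of three kinds. It is a zero stratum, and then it is a contractible component of $G_r$. Or it is exponentially growing (EG), with primitive transition matrix. Or it is a single edge $E$ (NEG), with $f(E)=E$ or with a splitting $f(E)=E\cdot u$, where $u\subset G_{r-1}$ is a completely split closed path.
\item The tightened image of a unit is non-trivial and completely split. For each circuit $c$, the circuit $f^k_\#(c)$ is completely split for all large $k$.
\item Exceptional paths and INPs of NEG height have the form $E_iw^k\bar E_j$. Here $w$ is a closed Nielsen path, $f(E_i)=E_iw^{d_i}$, $f(E_j)=E_jw^{d_j}$, and $i=j$ for an INP. The tightened image is $E_iw^{k+d_i-d_j}\bar E_j$. Only finitely many triples $(E_i,w,E_j)$ occur.
\item If $H_r$ is EG, there is at most one INP $\rho_r$ of height $r$ up to reversal, and at least one of its endpoints is not in $G_{r-1}$. Hence a line or circuit of height $r$ that is a concatenation of edges of $G_{r-1}$ and copies of $\rho_r^{\pm1}$ is an iterate of $\rho_r$, which is then closed.
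\item If $H_r$ is EG, an $r$-legal path in $G_r$ splits into its edges in $H_r$ and its maximal subpaths in $G_{r-1}$, and its tightened image is $r$-legal.
\end{enumerate}
\end{facts}

Let $H_r$ be EG. An $r$-legal path $\pi_1e\pi_2$ in $\wt G_r$, with $e$ an edge over $H_r$, is \emph{buffered} if $\pi_1$ and $\pi_2$ both have $r$-length greater than the critical length \cite[Section 2.6]{Gup17}. The point of this constant is that one application of $f$ stretches each buffer by more than bounded cancellation removes from it. Thus
\begin{equation}\label{e:buffer}
\text{if a path or line $\sigma$ contains $\pi_1e\pi_2$, then $\wt f^n_\#(\sigma)$ contains $\wt f^n_\#(e)$ for all $n\ge0$,}
\end{equation}
with the corresponding orientation.

\subsection{Laminations and weak attraction}
The finite set $\Lam(\Phi)$ of attracting laminations is in bijection with the set of EG strata \cite[Section 3.1]{BFH00}. Let $\Lambda$ correspond to $H_r$. Its \emph{stretch factor} $\lambda_\Lambda>1$ is the Perron--Frobenius eigenvalue of $H_r$. A \emph{$k$-tile} is a path $f^k_\#(e)$ with $e$ an edge of $H_r$. A \emph{generic leaf} is a birecurrent leaf that is dense in $\Lambda$. Generic leaves are $r$-legal lines of height $r$, and $\Phi$ permutes them. Every finite subpath of a leaf lies in a tile, and every tile lies in a generic leaf. A line or circuit is \emph{attracted} to $\Lambda$ if each finite leaf segment of $\Lambda$ occurs in all of its sufficiently high iterates.

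We use the following consequences of Theorems F and G and Lemma 1.5 of \cite[Part III]{HM20}. The set $\mathcal N$ consists of the lines carried by the nonattracting subgroup system.

\begin{theorem}[Handel--Mosher]\label{t:HM}
Let $\Phi$ be doubly rotationless, and let $\Lambda\in\Lam(\Phi)$ correspond to $H_r$. There is a closed $\F$-invariant set $\mathcal N$ of lines with the following properties.
\begin{enumerate}[(a)]
\item A circuit fails to be attracted to $\Lambda$ if and only if its axes lie in $\mathcal N$.
\item Each line in $\mathcal N$ is a concatenation of edges outside $H_r$ and copies of $\rho_r^{\pm1}$.
\item A line not attracted to $\Lambda$ lies in $\mathcal N$, or is a generic leaf of an element of $\Lam(\Phi^{-1})$, or has an endpoint fixed by a lift of $\Phi$.
\end{enumerate}
Moreover, a circuit is attracted to $\Lambda$ under $\Phi$ if and only if it is attracted under $\Phi^{-1}$ to the dual lamination $\Lambda^-\in\Lam(\Phi^{-1})$.
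\end{theorem}

\section{Relative currents}

\subsection{Sites and coordinates}\label{s:sites}
A \emph{malnormal subgroup system} $\A$ is a finite set of conjugacy classes of non-trivial, proper, finitely generated subgroups, called \emph{peripheral}. Each peripheral subgroup is required to be malnormal, and distinct ones are required to intersect trivially. Distinct peripheral subgroups then have disjoint boundaries.

Let $T_P\subset\wt G$ be the minimal subtree of a peripheral subgroup $P$. Only finitely many of these trees meet a given ball. There is an integer $D\ge1$ such that $T_P\cap T_Q$ has diameter less than $D$ whenever $P\ne Q$. Set $L_0=D+1$.

A path or line is \emph{peripheral} if it lies in some $T_P$. The same word is used for its projection to $G$, for a circuit with peripheral axes, and for a lamination with peripheral leaves. A \emph{site} of $\sigma$ is a non-peripheral subpath of length $L_0$, and $\|\sigma\|$ is the number of sites. A path of length at least $L_0$ without sites is peripheral, because consecutive subpaths of length $L_0$ overlap in $D$ edges. For vertices $x,y,z$ of $\wt G$ we have
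\begin{equation}\label{e:tri}
\|[x,z]\|\le\|[x,y]\|+\|[y,z]\|+L_0 .
\end{equation}
A \emph{stretch} is a maximal peripheral subpath of length at least $D$.

A \emph{relative current} is an $\F$-invariant Radon measure on the open set $\mathbf Y\subset\partial^2\F$ of non-peripheral lines. For a path $\gamma$ in $G$, let $\mu(\gamma)$ be the mass of the lines in $\mathbf Y$ that contain a given lift of $\gamma$. A \emph{test path} is a finite path containing a site. The cylinders of test paths form a basis of compact open sets of $\mathbf Y$. So convergence in $\RC$ means convergence on every test path. Put
\[
\|\mu\|=\sum_\gamma\mu(\gamma),
\]
where $\gamma$ runs over the unoriented test paths of length $L_0$. Then $\mu(\gamma)\le\|\mu\|$ for every test path. The space $\PRC$ is compact and metrizable, and $\Out(\F,\A)$ acts on it by homeomorphisms \cite{Gup17,Gue21}. By compactness, the norms from different marked graphs are comparable, and $\|\Phi\mu\|\le C_\Phi\|\mu\|$.

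An \emph{arc} is a line joining $\partial P$ to $\partial Q$ for distinct peripheral subgroups $P$ and $Q$. Equivalently, it is a line with a finite, non-zero number of sites. A non-peripheral circuit or an arc $\sigma$ defines a current by $\eta_\sigma(\gamma)=\la\gamma,\sigma\ra$. We call these currents \emph{elementary}. They satisfy $\|\eta_\sigma\|=\|\sigma\|\ge1$.

\subsection{Recurrence}
\begin{lemma}\label{l:rec}
Let $\mu\in\RC$.
\begin{enumerate}[(a)]
\item Almost every line is an arc or is birecurrent. In the second case, each subpath recurs in both ends with the same orientation.
\item If $X\subset\partial\F$ is countable, then almost every birecurrent line with an endpoint in $X$ is an axis.
\end{enumerate}
\end{lemma}
\begin{proof}
The current defines a shift-invariant measure on the space of non-peripheral indexed paths $\cdots e_{-1}e_0e_1\cdots$ in $G$. The set $S$ of paths with a site at position $0$ has finite measure $2\|\mu\|$. Let $S_j\subset S$ consist of the paths with infinitely many sites at negative positions and exactly $j$ at positive positions. Shifting to the next site takes $S_{j+1}$ onto $S_j$. These disjoint sets therefore have equal measure, which must be zero. The same holds with the two directions exchanged. So almost every line that is not an arc has infinitely many sites in both ends.

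On the set of such paths, the first return map to $S$ is a measure-preserving bijection of a finite measure space. By Poincar\'e recurrence, almost every point of any Borel set of such paths returns to that set infinitely often in both time directions. Applying this to cylinders gives (a).

For (b), consider the paths whose forward half is a prescribed ray representing a point of $X$. There are countably many such rays. A path can return to this set only if the ray is periodic, and a birecurrent line with a periodic end is an axis.
\end{proof}

\subsection{Twinned subgroups}
\emph{From here to the end of Section 6, $\Phi\in\Out(\F,\A)$ is doubly rotationless and $f:G\to G$ is a CT representing it.} We do not assume that $\A$ is realized by a subgraph of $G$.

\begin{lemma}\label{l:twin}
Suppose that a lift $\beta$ of $\Phi^k$ preserves distinct peripheral subgroups $P$ and $Q$. Then $\beta=\beta_0^k$ for a lift $\beta_0$ of $\Phi$ that preserves $P$ and $Q$. Every forward orbit of $\beta_0$ in $\partial\F$ converges.
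\end{lemma}
\begin{proof}
Two lifts of the same outer automorphism that preserve $P$ and $Q$ differ by conjugation by an element of $P\cap Q=1$. So such a lift is unique.

By Theorem~\ref{t:LL}, all orbits of some power $\beta'=\beta^q$ converge. We claim that $\beta'$ has a non-repelling fixed point in $\partial P$. If some point of $\partial P$ is not fixed, the limit of its orbit is such a point. Otherwise $\beta'$ fixes a root-free element $a\in P$. Choose a fixed point $\xi\in\partial Q$. The fixed points $a^m\xi$ accumulate at $a^{\infty}\in\partial P$, so $a^\infty$ is not repelling. This proves the claim, and the same argument applies to $Q$.

The line joining these two fixed points is an arc. It is not birecurrent, so it is neither an axis nor a generic leaf. Hence $\beta'$ is principal. Since $\Phi$ is rotationless, $\beta'=\beta_0^{kq}$ for a principal lift $\beta_0$ of $\Phi$ that fixes both points. Thus $\beta_0$ preserves $P$ and $Q$, and uniqueness gives $\beta=\beta_0^k$.

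The same argument for $\Phi^{-1}$, together with uniqueness, shows that $\beta_0^{-1}$ is principal. A periodic point of $\beta_0$ is non-repelling for $\beta_0$ or for $\beta_0^{-1}$, so it is fixed. Theorem~\ref{t:LL} now shows that all orbits converge.
\end{proof}

\begin{lemma}\label{l:integer}
Suppose that $\nu\in\RC$ takes integer values on test paths and that $\Phi^k\nu=\nu$ for some $k\ge1$. Then $\nu$ is a finite sum of elementary currents, each fixed by $\Phi$.
\end{lemma}
\begin{proof}
Subdividing the cylinder of a test path $\gamma$ into longer cylinders leaves at most $\nu(\gamma)$ pieces of positive mass. So $\nu$ is carried by finitely many $\F$-orbits of atoms of integer mass. Each of these lines has finitely many sites modulo its stabilizer, so it is an axis or an arc.

The orbits are permuted by $\Phi^k$. A periodic conjugacy class is fixed by $\Phi$. A periodic arc has both endpoints fixed by a lift $\beta$ of a power of $\Phi$, and $\beta$ preserves the two peripheral subgroups. The endpoints are then periodic for the lift $\beta_0$ of Lemma~\ref{l:twin}, hence fixed by it.
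\end{proof}

\section{Substitution dynamics}
A \emph{type} is a function $h(n)=(n+1)^d\lambda^n$ with $\lambda\ge1$ and $d\ge0$ an integer. Types are ordered by their growth. The goal of this section is the following proposition.

\begin{proposition}\label{p:elem}
There are a finite set of types and a constant $C$ with the following property. For each elementary current $\eta$ there is a type $h$ in this set such that $\Phi^n\eta/h(n)$ converges to a non-zero current and
\[
\|\Phi^n\eta\|\le Ch(n)\|\eta\|\qquad\text{for all }n\ge0 .
\]
The type of an arc is also the type of a circuit.
\end{proposition}

Counting subpaths by viewing a train track map as a substitution goes back to \cite{Mar95}; see also \cite{Gup17,LU19}. For $\A=\emptyset$, the growth types of conjugacy classes are described in \cite{Lev09}.

\subsection{Convergence for circuits}
Fix $s\ge1$ such that $f^s$ fixes every periodic vertex and every periodic direction.

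\begin{lemma}\label{l:prefix}
If $\sigma$ is a completely split path, then $f^{sn}_\#(\sigma)$ is eventually constant or converges to a ray. In the second case, its initial segment of each given length is eventually constant.
\end{lemma}
\begin{proof}
We induct on height. It suffices to treat units, since in general the limit is read off up to the first term whose iterates are not eventually constant.

For INPs and exceptional paths, use Facts~\ref{f:CT}(3). The image of a taken connecting path has lower height. If $e$ is an EG edge, then some $f^{sk}_\#(e)$ begins with a term that is an edge $e'$ in a direction fixed by $f^s$. The paths $f^{sn}_\#(e')$ are nested and their lengths tend to infinity.

If $E$ is a non-fixed NEG edge, write $f^s_\#(E)=E\cdot U$. The paths $f^{sn}_\#(E)$ are nested, while
\[
f^{sn}_\#(\bar E)=f^{s(n-1)}_\#(\bar U)\,f^{s(n-2)}_\#(\bar U)\cdots\bar U\,\bar E .
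\]
By induction, $f^{sn}_\#(\bar U)$ converges to a ray or is eventually a fixed closed path $V$. Accordingly $f^{sn}_\#(\bar E)$ converges to that ray or to $V^\infty$.
\end{proof}

Call a non-negative sequence \emph{regular} if it is eventually periodic with period $s$, or is asymptotic to a positive multiple of an unbounded type. A finite sum of regular sequences is regular.

\begin{lemma}\label{l:regular}
For every circuit $c$ and every non-trivial finite path $\gamma$, the sequence $\la\gamma,f^n_\#(c)\ra$ is regular. The types that occur belong to a finite set depending only on $f$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a completely split path or circuit. Consider the occurrences of $\gamma^{\pm1}$ in $f^n_\#(\sigma)$ that do not lie in the image of a single term. Their number depends only on the first and last $|\gamma|$ edges of the images of the terms. By Lemma~\ref{l:prefix} it is eventually $s$-periodic. The number of occurrences in the image of an INP or exceptional path is eventually an affine function of $n$.

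By Facts~\ref{f:CT}(2), it remains to treat the sequences $x_\tau(n)=\la\gamma,f^n_\#(\tau)\ra$. Here $\tau$ runs over the finitely many unoriented units that are edges or taken connecting paths. Applying the previous paragraph to $\sigma=f_\#(\tau)$ gives
\[
x(n+1)=Mx(n)+b(n).
\]
The entry $M_{\tau\tau'}$ counts the terms of $f_\#(\tau)$ equal to $\tau'$. Each entry of $b(n)$ is non-negative, and is either eventually $s$-periodic or asymptotic to a positive multiple of $n$.

The matrix $M$ is block triangular. Its diagonal blocks are zero, or $(1)$, or transposes of the primitive matrices of EG strata. An entry of $M^n$ is a finite sum, over chains of blocks, of convolutions of entries of powers of these blocks. By the Perron--Frobenius theorem, such an entry is therefore eventually zero or asymptotic to $\kappa n^d\lambda^n$ with $\kappa>0$. Here $\lambda$ is $1$ or a stretch factor, and $d$ is less than the size of $M$. If $(\lambda,d)=(1,0)$, the entry is eventually constant, being an integer.

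Now $x(n)=M^nx(0)+\sum_{k<n}M^{n-1-k}b(k)$. Consider the convolution of an entry of $M^n$ with an entry of $b$. If either is eventually zero, the convolution is a finite sum of shifts of the other, so it is regular. Otherwise it is asymptotic to a positive multiple of $n^d\lambda^n$ if $\lambda>1$. If $\lambda=1$, it is asymptotic to a positive multiple of $n^{d+1}$ or $n^{d+2}$, according as the entry of $b$ is eventually periodic or linear.
\end{proof}

Let $c$ be a non-peripheral circuit. The sequence $\|\Phi^n\eta_c\|\ge1$ is regular. If it is unbounded, it is asymptotic to a multiple of a type $h$. For each test path $\gamma$, the sequence $\Phi^n\eta_c(\gamma)$ is regular and at most $\|\Phi^n\eta_c\|$. So $\Phi^n\eta_c/h(n)$ converges, and the limit is non-zero.

If $\|\Phi^n\eta_c\|$ is bounded, put $h=1$. Then $\Phi^{sn}\eta_c$ converges to a non-zero integer-valued current $\nu$ with $\Phi^s\nu=\nu$. By Lemma~\ref{l:integer} we have $\Phi\nu=\nu$, so the whole sequence $\Phi^n\eta_c$ converges to $\nu$. This proves the convergence in Proposition~\ref{p:elem} for circuits.

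\subsection{A uniform bound}
The first step below collects the circuits of a given type into finitely many subgroups. For ordinary length, compare the polynomial subgroups of \cite{Lev09} and the growth hierarchy of \cite[Section 10]{CHHL25}.

\begin{lemma}\label{l:uniform}
For each type $h$ there is a constant $C$ such that $\|\Phi^n\eta_c\|\le Ch(n)\|c\|$ for all $n\ge0$ and all non-peripheral circuits $c$ of type $h$.
\end{lemma}
\begin{proof}
Since $\|\Phi\mu\|\le C_\Phi\|\mu\|$, it suffices to consider times divisible by $s$.

\emph{Step 1.} Let $\mathcal U$ be the set of units $\tau$ with $\|f^n_\#(\tau)\|=O(h(n))$. For a vertex $v$ fixed by $f^s$, let $\Gamma_v\le\pi_1(G,v)$ consist of the classes of closed concatenations of elements of $\mathcal U$. Apart from finitely many units, $\mathcal U$ consists of members of finitely many families $E_iw^k\bar E_j$. Two members of a family differ by a power of the Nielsen path $E_iw\bar E_i\in\mathcal U$. Hence $\Gamma_v$ is finitely generated.

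Let $\alpha$ be the automorphism of $\pi_1(G,v)$ induced by $f^s$. If $\tau\in\mathcal U$, then all terms of $f^s_\#(\tau)$ lie in $\mathcal U$. So $\alpha(\Gamma_v)\subset\Gamma_v$. An automorphism of a free group that maps a finitely generated subgroup into itself maps it onto itself, by Scott's lemma \cite[Lemma 6.0.6]{BFH00}. Thus $\alpha(\Gamma_v)=\Gamma_v$.

Suppose $c$ has type $h$. For a large multiple $k$ of $s$, the circuit $f^k_\#(c)$ is completely split, and some term starts at a vertex $v$ fixed by $f^s$. All of its terms lie in $\mathcal U$. So $f^k_\#(c)$ is conjugate into $\Gamma_v$, and therefore so is $c$.

\emph{Step 2.} There are finitely many vertices, so we may fix $v$ and write $\Gamma=\Gamma_v$. Let $\wt v$ be the base lift of $v$, and put $|g|_*=\|[\wt v,g\wt v]\|$. By \eqref{e:tri}, we have $|gg'|_*\le|g|_*+|g'|_*+L_0$, and each individual $g\in\Gamma$ satisfies $|\alpha^ng|_*=O(h(sn))$. The convex hull of $\Gamma\wt v$ lies within some distance $r_0$ of $\Gamma\wt v$. So $c$ has a representative $g\in\Gamma$ with $|g|_*\le\|c\|+2r_0+2L_0$. Also $\|\Phi^{sn}\eta_c\|\le|\alpha^ng|_*+L_0$. It therefore suffices to prove
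\begin{equation}\label{e:sub}
|\alpha^ng|_*\le C'h(sn)(|g|_*+1)\qquad\text{for all }g\in\Gamma,\ n\ge0.
\end{equation}

Let $\mathcal P$ be the finite set of peripheral subgroups whose trees come within $r_0$ of $\wt v$. Cut $[\wt v,g\wt v]$ at vertices $x_0,\dots,x_m$ into pieces that are single edges or are peripheral, with $m\le2L_0(|g|_*+1)$. Choose $g_i\in\Gamma$ with $d(x_i,g_i\wt v)\le r_0$, where $g_0=1$ and $g_m=g$. Set $u_i=g_{i-1}^{-1}g_i$.

If the $i$th piece is an edge, then $u_i$ lies in a fixed finite set. Otherwise $u_i\wt v$ is within $r_0$ of $T_P$ for some $P\in\mathcal P$. As $P$ acts cocompactly on $T_P$, such elements lie in finitely many cosets $Pt$. Each set $\Gamma\cap Pt$ is empty or is a coset of $\Gamma\cap P$. Hence $g$ is a product of at most $2m$ factors, each lying in a fixed finite subset of $\Gamma$ or in $\Gamma\cap P$ for some $P\in\mathcal P$.

It remains to bound the factors $b\in\Gamma\cap P$ uniformly. We may assume that $\Gamma\cap P\ne1$, and fix a non-trivial $b_0$ in it. Let $y_n$ be the projection of $\wt v$ to $T_{\alpha^nP}$. The path $[\wt v,\alpha^n(b_0)\wt v]$ meets the axis of $\alpha^n(b_0)$, so it contains $[\wt v,y_n]$. The path $[y_n,\alpha^n(b)y_n]$ is peripheral. By \eqref{e:tri},
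\[
|\alpha^nb|_*\le2|\alpha^nb_0|_*+2L_0 .
\]
The right side is $O(h(sn))$ and does not depend on $b$. This proves \eqref{e:sub}.
\end{proof}

\subsection{Arcs}
\begin{lemma}\label{l:arc}
Let $\ell$ be an arc from $\partial P$ to $\partial Q$. Let $a\in P$ and $b\in Q$ be non-trivial, let $N\ge3D$, and let $c$ be the circuit of $b^Na^N$. Then:
\begin{enumerate}[(a)]
\item $c$ is non-peripheral and has a stretch of length at least $N-2D$;
\item $\bigl|\la\gamma,c\ra-2\la\gamma,\ell\ra\bigr|\le4|\gamma|$ for every test path $\gamma$, and $\bigl|\|c\|-2\|\ell\|\bigr|\le4L_0$;
\item if $\ell$ has a finite stretch of length $t\ge3D$, then $c$ has a stretch of length in $[t-2D,t+2D]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma=[x,y]$ be the shortest path from $T_P$ to $T_Q$, or a vertex of $T_P\cap T_Q$ if these trees meet. The line $\ell$ consists of a ray in $T_P$, then $\sigma$ if it is non-trivial, then a ray in $T_Q$. The class $c$ is represented by the concatenation of
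\[
\sigma,\qquad[y,b^Ny],\qquad b^N\bar\sigma,\qquad b^N[x,a^Nx].
\]
The second and fourth pieces lie in distinct peripheral trees and have length at least $N$. If $\sigma$ is non-trivial, there is no cancellation. If it is trivial, fewer than $D$ edges cancel at each junction. The two pieces therefore survive with length at least $N-2D\ge D$, which gives (a).

An occurrence of a test path in $c$ or $\ell$ lies in a copy of $\sigma$ or passes through a junction. There are at most four junctions in $c$ and at most two in $\ell$, which gives (b). A third peripheral tree meets each of $T_P$ and $T_Q$ in fewer than $D$ edges. So a finite stretch of $\ell$ of length $t\ge 3D$ has more than $t-2D$ edges in $\sigma$, and (c) follows in the same way.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:elem}]
Circuits were treated above. Let $\ell$ be an arc, let $c$ be as in Lemma~\ref{l:arc}, and let $h$ be the type of $c$. Fix a lift $\alpha$ of $\Phi$ and put $\ell_n=\alpha^n\ell$. For every $n$, Lemma~\ref{l:arc} applies to $\ell_n$ and $f^n_\#(c)$. Since $\|\ell\|\ge1$, part (b) and Lemma~\ref{l:uniform} give the uniform bound for $\eta_\ell$. If $h$ is unbounded, part (b) also shows that $\Phi^n\eta_\ell/h(n)$ converges to half the limit of $\Phi^n\eta_c/h(n)$.

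Suppose that $h=1$. Then each count $\la\gamma,f^n_\#(c)\ra$, for $\gamma$ a test path, is eventually constant. The number of stretches of length exactly $t$ in $f^n_\#(c)$ is a sum of such counts, as one sees by including the edge on either side of the stretch. So this number is eventually constant. The total number of stretches is bounded, since each stretch ends in its own site. Hence the eventual number is zero for all but finitely many $t$. By Lemma~\ref{l:arc}(c), there is $t_0\ge3D$ such that
\begin{equation}\label{e:gap}
\text{for every $t<\infty$ and all large $n$, the line $\ell_n$ has no stretch of length in $(t_0,t]$.}
\end{equation}

Call a stretch \emph{long} if its length, possibly infinite, exceeds $t_0$. The map $\wt f$ is a quasi-isometry. It takes $\ell_n$ uniformly close to $\ell_{n+1}$, and each peripheral tree $T_R$ uniformly close to $T_{\alpha R}$. So for some $t$, the maps $\alpha^{\pm1}$ take stretches longer than $t$ to long stretches and preserve their order. By \eqref{e:gap}, there are peripheral subgroups $P=R_0,R_1,\dots,R_m=Q$ with the following property. For all large $n$, the long stretches of $\ell_n$ are its intersections with the trees of $\alpha^nR_0,\dots,\alpha^nR_m$, in this order. Their lengths tend to infinity.

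The part of $\ell_n$ between two consecutive long stretches has boundedly many sites and no peripheral subpath longer than $t_0$. So its length is bounded. There are only finitely many $\F$-orbits of pairs of peripheral trees at bounded distance. Hence $R_{i-1}$ and $R_i$ are twinned. Let $\beta_i$ be the lift of $\Phi$ that Lemma~\ref{l:twin} provides for this pair.

The line $\beta_i^n\ell$ is a translate of $\ell_n$, and its endpoints converge. It has longer and longer stretches in $T_{R_{i-1}}$ and $T_{R_i}$, adjacent to the fixed shortest path between these trees. So it converges to an arc $\ell^{(i)}$ from $\partial R_{i-1}$ to $\partial R_i$. An occurrence of a test path $\gamma$ in $\ell_n$ is not contained in a stretch. For large $n$ it therefore lies near exactly one of the $m$ transitions between long stretches. Thus $\Phi^n\eta_\ell\to\sum_{i=1}^m\eta_{\ell^{(i)}}$.
\end{proof}

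\section{Stable and unstable relative currents}
Let $\Lambda\in\Lam(\Phi)$ be non-peripheral, with stratum $H_r$ and transition matrix $M$. Some tile contains a site. By primitivity, there is $k_0$ such that every $k_0$-tile contains a site. It follows that, for some $\epsilon>0$,
\begin{equation}\label{e:tile}
\|f^k_\#(e)\|\ge\epsilon\lambda_\Lambda^k\qquad\text{for all edges $e\subset H_r$ and all large $k$.}
\end{equation}

\begin{lemma}\label{l:leaf}
Up to scale, there is at most one non-zero relative current $\eta_\Lambda$ concentrated on the generic leaves of $\Lambda$. It satisfies $\Phi\eta_\Lambda=\lambda_\Lambda\eta_\Lambda$, and $(\eta_\Lambda(e))_{e\subset H_r}$ is a Perron--Frobenius eigenvector of $M$.
\end{lemma}
\begin{proof}
Let $\nu$ be such a current. Each $H_r$-edge of a generic leaf lies in a $k_0$-tile, hence within bounded distance of a site. So $x(\nu)=(\nu(e))_{e\subset H_r}$ is a finite, non-zero vector.

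The image of a generic leaf under $f^k_\#$ is a concatenation of $k$-tiles and paths in $G_{r-1}$. Counting only the occurrences of a path $\gamma$ that lie inside one of these tiles, we obtain
\begin{equation}\label{e:count}
\Phi^k\nu(\gamma)\ge\sum_{e\subset H_r}\nu(e)\,\la\gamma,f^k_\#(e)\ra .
\end{equation}
If $\gamma$ crosses $H_r$, every other occurrence has an endpoint of a tile in its interior. In that case the two sides differ by at most $2(|\gamma|-1)\sum_e\nu(e)$.

Taking $\gamma$ to be an edge of $H_r$ gives $x(\Phi^k\nu)=M^kx(\nu)$. This also applies to $\Phi^{-k}\nu$, so $x(\nu)$ lies in the image of the non-negative cone under every power of $M$. By primitivity, $x(\nu)$ is a Perron--Frobenius eigenvector. Likewise $x(\Phi^{-k}\nu)$ is one, so it equals $\lambda_\Lambda^{-k}x(\nu)$. Applying the estimate to $\Phi^{-k}\nu$ gives
\[
\nu(\gamma)=\lim_{k\to\infty}\lambda_\Lambda^{-k}\sum_{e\subset H_r}\nu(e)\,\la\gamma,f^k_\#(e)\ra
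\]
whenever $\gamma$ crosses $H_r$. Almost every line crosses $H_r$, so these values determine $\nu$. Thus $x(\nu)$ determines $\nu$, and the lemma follows.
\end{proof}

The currents $\eta_\Lambda$ that exist for $\Lambda\in\Lam(\Phi)$ are the \emph{stable currents} of $\Phi$. Distinct laminations have no generic leaf in common, so the stable currents are mutually singular. The \emph{unstable currents} are the stable currents of $\Phi^{-1}$. Proposition~\ref{p:dom} determines which laminations occur.

\section{Persistence}
Fix a lift $\alpha$ of $\Phi$. In this section lines and paths are oriented.

\begin{definition}
A finite path $\pi$ of height $r$ in $\wt G$ is \emph{$L$-persistent} if the following holds. For each $n\ge0$ there is a path $\pi_n$ of length at least $L$ such that $\alpha^n\ell$ contains $\pi_n$ for every line $\ell\subset\wt G_r$ containing $\pi$.
\end{definition}

This property is invariant under translation, so it also makes sense for paths in $G$. It allows us to close up a line without changing its iterates locally.

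\begin{lemma}\label{l:close}
Let $\pi$ and $\pi_n$ be as above, with $L\ge1$. Suppose that a line $\ell\subset\wt G_r$ contains $\pi$, and later a translate $g\pi$. Then $\alpha^n\ell$ contains $\pi_n$, and later $\alpha^n(g)\pi_n$. The subpath spanned by these two paths lies on the axis of $\alpha^n(g)$. It consists of a fundamental domain of that axis followed by $\alpha^n(g)\pi_n$.
\end{lemma}
\begin{proof}
The axis of $g$, oriented in the direction of translation, lies in $\wt G_r$ and contains $\pi$ and $g\pi$. So the axis of $\alpha^n(g)$ contains $\pi_n$ and $\alpha^n(g)\pi_n$, in this order. The line $\alpha^n\ell$ contains the same two oriented paths. In a tree, both lines must then traverse the subpath that they span, in the same direction.
\end{proof}

\begin{lemma}\label{l:persist}
Let $\mu\in\RC$. Almost every birecurrent line $\ell$ satisfies one of the following:
\begin{enumerate}[(a)]
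\item $\ell$ is an axis;
\item $\ell$ is a generic leaf of an element of $\Lam(\Phi^{-1})$;
\item for every $L$, the line $\ell$ contains an $L$-persistent test path of the same height as $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ be the height of $\ell$. For (c), it suffices to find one $1$-persistent subpath $\pi$ of height $r$. Indeed, by Lemma~\ref{l:rec}(a), $\ell$ contains distinct translates $g_1\pi,\dots,g_L\pi$. Let $\pi'$ be a subpath of $\ell$ containing all of them and a site. If $e_n$ is an edge of $\pi_n$, then the $L$ edges $\alpha^n(g_i)e_n$ are distinct. They lie on the image of every line in $\wt G_r$ through $\pi'$. So $\pi'$ is $L$-persistent.

The stratum $H_r$ is not a zero stratum. Suppose that it is an NEG edge $E$. The map $\wt f^n$ takes each lift of $E$ across exactly one lift of $E$, different lifts across different ones, and $\wt G_{r-1}$ into itself. So $E$ and $\bar E$ are $1$-persistent.

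Now suppose that $H_r$ is EG with lamination $\Lambda$, and that $\ell$ is attracted to $\Lambda$. Then some $\alpha^k\ell$ contains a buffered path. Choose also an edge of $\alpha^j\ell$ for each $j<k$. The lines whose corresponding images contain these edges and this buffered path form an open set. That set contains the cylinder of a subpath of $\ell$ of height $r$. By \eqref{e:buffer}, this subpath is $1$-persistent.

Finally, suppose that $\ell$ is not attracted to $\Lambda$ and that (b) fails. By Theorem~\ref{t:HM}(c), either $\ell\in\mathcal N$, or $\ell$ has an endpoint $\xi$ fixed by a lift $\beta$ of $\Phi$. There are countably many lifts. By Theorem~\ref{t:LL} and Lemma~\ref{l:rec}(b), almost every such line with $\xi\notin\partial\Fix(\beta)$ is an axis.

If $\xi\in\partial\Fix(\beta)$, birecurrence shows that each finite subpath of $\ell$ has a translate in the minimal subtree of $\Fix(\beta)$. So it occurs in the axis of a circuit fixed by $\Phi$. Fixed circuits are not attracted to $\Lambda$, and $\mathcal N$ is closed, so again $\ell\in\mathcal N$. By Theorem~\ref{t:HM}(b) and Facts~\ref{f:CT}(4), a line of height $r$ in $\mathcal N$ is an axis.
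\end{proof}

Let $\mathcal E$ be the set of non-peripheral circuits and $\F$-orbits of arcs. An unordered pair of distinct peripheral subgroups has trivial stabilizer in $\F$. So the orbits of arcs form a countable disjoint union of sets $\partial P\times\partial Q$, and this gives $\mathcal E$ a Borel structure. By Lemma~\ref{l:arc}, the type is constant on each $\partial P\times\partial Q$.

\begin{proposition}\label{p:decomp}
Write $\mu\in\RC$ as $\mu^-+\mu'$, where $\mu^-$ is the restriction of $\mu$ to the generic leaves of the elements of $\Lam(\Phi^{-1})$. Then $\mu^-$ is a non-negative combination of unstable currents. For every $L\ge L_0$ there is a measure $m_L$ on $\mathcal E$ such that
\begin{equation}\label{e:decomp}
\Phi^n\mu'(\gamma)=\int_{\mathcal E}\Phi^n\eta_\sigma(\gamma)\,dm_L(\sigma)
\end{equation}
for all $n\ge0$ and all test paths $\gamma$ with $|\gamma|\le L$.
\end{proposition}
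\begin{proof}
The first claim is Lemma~\ref{l:leaf} applied to $\Phi^{-1}$. The restriction of $\mu'$ to the arcs and axes is an integral of elementary currents, so it satisfies \eqref{e:decomp}. By Lemmas~\ref{l:rec} and~\ref{l:persist}, we may therefore assume that $\mu'$ is concentrated on birecurrent lines satisfying Lemma~\ref{l:persist}(c).

Lift $\mu'$ to a flip-invariant measure on oriented lines that gives mass $\mu'(\gamma)$ to the oriented cylinder of $\gamma$. Enumerate the $L$-persistent test paths in $G$. Partition the oriented lines according to the first path in this list that they contain and that has their own height. This splits the measure into countably many $\F$-invariant pieces. Let $\nu$ be the piece belonging to a path $\pi$.

Almost every line for $\nu$ is cut, at the starting points of the occurrences of $\pi$, into first return words $w$. Each $w$ is a circuit whose axis contains $w\pi$, so it is non-peripheral. Let $g_i\pi$, for $i\in\mathbb Z$, be the successive lifts of $\pi$ in such a line $\ell$. By Lemma~\ref{l:close}, the starting points of the paths $\alpha^n(g_i)\pi_n$ occur in order along $\alpha^n\ell$. They cut it into fundamental domains for the circuits $f^n_\#(w)$. Moreover, each domain is followed by the same $L$ edges in $\alpha^n\ell$ as in its own axis.

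Fix a lift $\wt\gamma$ of a test path with $|\gamma|\le L$. Sort the lines $\ell$ with $\wt\gamma\subset\alpha^n\ell$ according to the return word whose domain contains the first edge of $\wt\gamma$, and the position of $\wt\gamma$ in that domain. Up to null sets, there is one class for each return word $w$ and each occurrence of $\gamma$ in $f^n_\#(w)$. This class is the cylinder of a lift of $w\pi$. Hence
\[
\alpha^n_*\nu(\gamma)=\sum_w\nu(w\pi)\cdot\#\{\text{occurrences of $\gamma$ in the oriented circuit }f^n_\#(w)\}.
\]
Add the same identity for $\bar\gamma$, sum over the pieces $\nu$, and divide by two. This gives \eqref{e:decomp}, with weights $\frac12\nu(w\pi)$ that do not depend on $n$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Write $\mu=\mu^-+\mu'$ as in Proposition~\ref{p:decomp}. Each unstable current $\eta_\Lambda$ satisfies $\Phi\eta_\Lambda=\lambda_\Lambda^{-1}\eta_\Lambda$. If $\mu'=0$, take $d=0$ and let $\lambda<1$ be the largest of the numbers $\lambda_\Lambda^{-1}$ that occur in $\mu^-$. The convergence and the bound in (a) are then immediate.

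Suppose that $\mu'\ne0$, and fix $L\ge L_0$. Summing \eqref{e:decomp} over the test paths of length $L_0$ gives
\[
\|\Phi^n\mu'\|=\int\|\Phi^n\eta_\sigma\|\,dm_L(\sigma).
\]
In particular $\int\|\eta_\sigma\|\,dm_L=\|\mu'\|$ is finite and positive. Let $h(n)=(n+1)^d\lambda^n$ be the largest type that has positive $m_L$-measure. By Proposition~\ref{p:elem}, for almost every $\sigma$ the sequence $\Phi^n\eta_\sigma/h(n)$ converges and has norm at most $C\|\eta_\sigma\|$. Its limit is non-zero when $\sigma$ has type $h$.

By dominated convergence, $\Phi^n\mu'(\gamma)/h(n)$ converges for every test path with $|\gamma|\le L$. Also $\|\Phi^n\mu'\|/h(n)$ has a positive limit and is at most $C\|\mu'\|$. The positive limit shows that $h$ does not depend on $L$. So $\Phi^n\mu'/h(n)$ converges to a non-zero current $\mu_\infty$.

Since $\Phi^n\mu^-\to0$ and $\|\Phi^n\mu^-\|\le\|\mu^-\|$, the same limit and the bound in (a) hold for $\mu$. Here $\lambda\ge1$, and $h$ is the type of a circuit, which proves (b) and (c). In both cases, continuity of $\Phi$ gives $\Phi\mu_\infty=\lambda\mu_\infty$.
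\end{proof}

\section{North-south dynamics}

\subsection{Dominant laminations}
For ordinary currents and expanding train track maps, the counterpart of (a) below is the correspondence with principal eigenvectors due to B\'edaride, Hilion and Lustig \cite{BHL20}.

\begin{proposition}\label{p:dom}
Let $\Phi$ be doubly rotationless and let $\Lambda\in\Lam(\Phi)$.
\begin{enumerate}[(a)]
\item The current $\eta_\Lambda$ exists if and only if $\Lambda$ is dominant.
\item $\Lambda$ is peripheral if and only if its dual is peripheral.
\end{enumerate}
Consequently $\Phi$ has a stable current if and only if it has an unstable current.
\end{proposition}
\begin{proof}
Let $H_r$ be the stratum of $\Lambda$. A generic leaf contains two equally oriented occurrences of a buffered path. Close up the subpath between their starting points to get a circuit $c$. By \eqref{e:buffer} and Lemma~\ref{l:close}, the axis of $f^n_\#(c)$ contains an $n$-tile, and each of its subpaths that is no longer than this tile is a leaf segment of $\Lambda$. In particular $c$ is attracted to $\Lambda$.

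If $\Lambda$ is peripheral, then $f^n_\#(c)$ has no sites for large $n$. So $c$ and all of its iterates are peripheral. By Theorem~\ref{t:HM}, $c$ is attracted under $\Phi^{-1}$ to the dual lamination, whose leaves therefore have no sites. By symmetry, this proves (b).

Suppose that $\Lambda$ is dominant. By \eqref{e:tile}, $c$ is non-peripheral and its type has $\lambda\ge\lambda_\Lambda$. The limit $\nu$ that Theorem A gives for $\eta_c$ is supported on $\Lambda$, and $\Phi^{-n}\nu=\lambda^{-n}\nu$. By Theorem A(b) for $\Phi^{-1}$, it is a combination of stable currents $\eta_{\Lambda'}$. Each $\Lambda'$ that occurs is non-peripheral, is contained in $\Lambda$, and has $\lambda_{\Lambda'}=\lambda\ge\lambda_\Lambda$. Dominance forces $\Lambda'=\Lambda$.

Conversely, suppose that $\eta_\Lambda$ exists, so that $\Lambda$ is non-peripheral. Put
\[
Y_k=\sum_{e\subset H_r}\eta_\Lambda(e)\,\|f^k_\#(e)\| .
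\]
By \eqref{e:count}, $Y_k\le\lambda_\Lambda^k\|\eta_\Lambda\|$. Let $\Lambda'\subsetneq\Lambda$ be a non-peripheral attracting lamination. Its stratum lies below $H_r$. So some $j$-tile of $\Lambda$ has a maximal subpath in $G_{r-1}$ that contains a buffered leaf segment of $\Lambda'$. By \eqref{e:buffer} and \eqref{e:tile}, the $k$th iterate of this subpath has at least $\epsilon\lambda_{\Lambda'}^k$ sites for large $k$. Now split the $j$-tiles as in Facts~\ref{f:CT}(5), and use that $(\eta_\Lambda(e))$ is a positive eigenvector. For some $\epsilon'>0$ and all large $k$, we obtain
\[
Y_{k+j}\ge\lambda_\Lambda^jY_k+\epsilon'\lambda_{\Lambda'}^k .
\]
If $\lambda_{\Lambda'}\ge\lambda_\Lambda$, this makes $Y_k/\lambda_\Lambda^k$ unbounded. So $\lambda_{\Lambda'}<\lambda_\Lambda$, which proves (a).

Finally, suppose that there is a non-peripheral attracting lamination. Among those with the largest stretch factor, one that is minimal for inclusion is dominant. So the last claim follows from (a) and (b).
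\end{proof}

\subsection{Uniform convergence}
The next lemma is a form of Conley's criterion for an attractor \cite{Con78}.

\begin{lemma}\label{l:conley}
Let $\phi$ be a homeomorphism of a compact metric space $X$, and let $X_-$ and $X_+$ be disjoint closed invariant sets. Suppose that for every $x\notin X_-\cup X_+$, the sequence $\phi^{\pm n}(x)$ approaches $X_\pm$. Then $\phi$ has uniform north-south dynamics from $X_-$ to $X_+$.
\end{lemma}
\begin{proof}
Let $U$ be a compact neighborhood of $X_+$ disjoint from $X_-$. We claim that some open neighborhood $V$ of $X_+$ satisfies $\phi^n(V)\subset U$ for all $n\ge0$. If not, there are points $x_k$ approaching $X_+$ whose orbits first leave $U$ at times $n_k$. By invariance of $X_+$, we have $n_k\to\infty$. A limit point $y$ of $\phi^{n_k}(x_k)$ lies outside $X_+$, and $\phi^{-j}(y)\in U$ for all $j\ge1$. This is impossible, since $\phi^{-j}(y)$ approaches $X_-$.

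Every point outside $X_-$ has a neighborhood that some positive iterate maps into $V$. A compact set disjoint from $X_-$ is covered by finitely many of these neighborhoods. So all of its sufficiently high iterates lie in $U$. The statement for $\phi^{-1}$ follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem B]
The sets $\Delta_\pm$ and $\Omega_\pm$ are $\Phi$-invariant and do not change when $\Phi$ is replaced by a positive power. Let $\Psi=\Phi^p$, and let $\lambda(\mu)$ be the number that Theorem A gives for $\Psi$ and $\mu$.

(a) By Theorem A(b) and Lemma~\ref{l:leaf}, $\Delta_+$ is spanned by the stable currents of $\Psi$, and $\Delta_-$ by the unstable currents. These are simplices, and Proposition~\ref{p:dom} identifies their vertices. We have $\Omega_-=\{[\mu]:\lambda(\mu)\le1\}$, which is disjoint from $\Delta_+$. By Theorem A(a), there are constants $C$ and $d_0$ such that $\Omega_-$ is defined by the inequalities $\|\Psi^n\mu\|\le C(n+1)^{d_0}\|\mu\|$ for $n\ge0$. So $\Omega_-$ is closed.

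If $[\mu]\notin\Omega_-$, then the limit of $\Psi^n[\mu]$ is an eigencurrent of $\Psi$ with eigenvalue greater than one. So it lies in $\Delta_+$. If $[\mu]\notin\Delta_+$, apply Theorem A to $\Psi^{-1}$. The limit of $\Psi^{-n}[\mu]$ is an eigencurrent of $\Psi^{-1}$ with eigenvalue at least one, so it lies in $\Omega_-$. Since both sets are $\Phi$-invariant, Lemma~\ref{l:conley} applies to $\Phi$. The statement about $\Delta_-$ and $\Omega_+$ is symmetric.

(b) A periodic non-peripheral conjugacy class gives a current fixed by $\Psi$. So does a twinned pair $P,Q$: the lift in Lemma~\ref{l:twin} has fixed points in $\partial P$ and $\partial Q$, and hence fixes an arc. A fixed current lies in $\Omega_-\setminus\Delta_-$.

Conversely, suppose that $\lambda(\mu)=1$ for some $\mu$. Then $\mu_\infty$ is fixed by $\Psi$, so its pair $(\lambda,d)$ is $(1,0)$. By Theorem A(c), some non-peripheral circuit has the same pair. The limit of its iterates is a non-zero, integer-valued, fixed current. By Lemma~\ref{l:integer}, $\Psi$ fixes an elementary current. This gives a periodic non-peripheral class or a twinned pair.

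The condition in (b) is symmetric in $\Phi$ and $\Phi^{-1}$. When it holds, the current of a non-peripheral circuit lies in neither $\Omega_-=\Delta_-$ nor $\Omega_+=\Delta_+$, because its iterates have norm at least one. So its orbit approaches both simplices, and they are non-empty.

(c) Sufficiency follows from (a) and (b). Conversely, suppose that $\Phi$ has north-south dynamics from one point to another. Then it has exactly two periodic points. Assume that the condition in (b) fails, so that one of them is the class of a current $\eta_0$ fixed by $\Psi$. The other is an eigencurrent of a power of $\Psi$. Its eigenvalue is not $1$, since otherwise it would span a segment of periodic points with $\eta_0$. So it lies in $\Delta_+$ or $\Delta_-$. By Proposition~\ref{p:dom}, both simplices are then non-empty. Their vertices and $[\eta_0]$ give at least three periodic points, a contradiction.

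Thus the condition in (b) holds, and both simplices are non-empty. All of their vertices are periodic, so each simplex is a point.
\end{proof}

\begin{example}
The condition on twinned subgroups cannot be dropped. Let $\F=A*B$ and $\A=\{[A],[B]\}$, and let $\Phi$ be the class of the free product of atoroidal automorphisms of $A$ and $B$. By the normal form in a free product, $\Phi$ has no periodic conjugacy class. But $A$ and $B$ are twinned. Since $\Phi$ preserves the number of syllables in a cyclic word, every non-peripheral circuit has bounded type. By Theorem A, $\Omega_-$ is all of $\PRC$.
\end{example}

\subsection{The fully irreducible case}
\begin{proof}[Proof of Theorem C]
We may assume that $\Phi$ is doubly rotationless. Choose a CT in which $\A$ is realized by a filtration element, and let $H_r$ be the top stratum. The free factor system of $G_{r-1}$ is proper, invariant and contains $\A$, so it equals $\A$. If $H_r$ were a single edge, we would have $\zeta(\A)=2$. So $H_r$ is EG. Its lamination is the only non-peripheral one, and is therefore dominant. Thus $\Delta_+$ is a point. The same argument applies to $\Phi^{-1}$.

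Let $c$ be a non-peripheral circuit of polynomial type, and choose $k$ such that $f^k_\#(c)$ is completely split. By \eqref{e:tile}, no term is an edge of $H_r$. By Facts~\ref{f:CT}(4), $\rho=\rho_r$ exists and is closed, and $f^k_\#(c)$ is a power of it. This power is fixed by $\Phi$, so it equals $c$.

An arc has the same type as the circuits of Lemma~\ref{l:arc}, which have arbitrarily long stretches. For large $N$ these circuits are not powers of $\rho$. So no arc has polynomial type.

If there is no periodic non-peripheral class, it follows that no elementary current has polynomial type. Then $\Omega_-=\Delta_-$ by Theorem A(c), and Theorem B applies. Otherwise the periodic non-peripheral classes are the non-zero powers of $\rho$. For $[\mu]\in\Omega_-$, the proof of Theorem A shows that each measure $m_L$ is concentrated on these powers. So $\mu'$ is a multiple of $\eta_\rho$, and $\Omega_-$ is the segment joining $[\eta^-]$ to $[\eta_\rho]$. The description of $\Omega_+$ is symmetric.
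\end{proof}

\begin{remark}\label{r:compare}
The main theorem of \cite{Gup17} follows from Theorems B and C by restriction to $\MRC$. Indeed, a class $\rho$ as in Theorem C is not $\A$-separable, because the smallest free factor system that contains $\A$ and carries $\rho$ is $\Phi$-periodic. By the Whitehead graph argument of \cite[Section 3.7]{Gup17}, the currents in $\MRC$ vanish on a neighborhood of the axis of $\rho$. So $\MRC$ meets $\Omega_\pm$ only in $[\eta^\pm]$.

For $\A=\emptyset$, the condition in Theorem B(b) says that $\Phi$ is atoroidal, as in \cite{LU19,Uya19}. The condition also holds when $\A$ is the system of maximal polynomially growing subgroups, as in \cite{Gue22}. In that case periodic classes are peripheral. For a twinned pair, the circuit of Lemma~\ref{l:arc} would grow polynomially without being peripheral, so no such pair exists.
\end{remark}

\end{document}
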